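\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\title[Minimal models of solvable groups with local systems]{Minimal models and formality of solvable groups of arbitrary Hirsch length with local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{solvable group, Sullivan's minimal model, unipotent hull, local system, metabelian group, formality}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\AO}{A^{\ast}(\Gamma,\mathcal{O})}
\DeclareMathOperator{\res}{res}
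\DeclareMathOperator{\Hom}{Hom}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\begin{document}
\begin{abstract}
Kasuya showed that the unipotent hull gives the minimal model of a differential graded algebra (DGA) of forms with local coefficients on a solvmanifold. We extend this theorem to solvable groups of infinite Hirsch length. Under a tameness condition of order $m$, the unipotent hull gives the $m$-minimal model; the case $m=\infty$ contains Kasuya's theorem. For all finitely generated metabelian groups, and for triangular groups over finitely generated rings, its cohomology embeds densely in the group cohomology in every degree. For a finitely generated solvable linear group, it gives the full minimal model if and only if the Hirsch length is finite, and we find a sharp bound for the first degree of failure. We also decide when the DGA is formal.
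\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Our aim is to carry Kasuya's theorem on minimal models of solvmanifolds over to solvable groups of infinite Hirsch length, and to find its exact range among finitely generated solvable linear groups.

Let $\Gamma$ be a lattice in a simply connected solvable Lie group $G$, and let $\fu$ be the Lie algebra of the unipotent hull of $G$. Extending Nomizu's theorem \cite{Nom}, Kasuya \cite{K1} proved that $\bigwedge\fu^{\ast}$ is the minimal model of Hain's DGA $A^{\ast}(G/\Gamma,\mathcal O_{\mathrm{Ad}_s})$. He later treated all torsion-free virtually polycyclic groups, with rational coefficients \cite{K2,K3}. Golich, L\'opez Neumann and Pengitore \cite{GLP} studied Zariski-dense subgroups of the rational points of connected solvable $\Q$-groups. They showed that restriction from the algebraic group is injective on cohomology, and obtained an isomorphism with Lie algebra cohomology under a discreteness hypothesis. Every finitely generated group covered by these results has finite Hirsch length, and \cite{GLP} gives $\Z\wr\Z$ as an obstacle to going further. To treat such groups we let the hull have infinite dimension.

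We begin with the setting. Throughout, $k$ is a subfield of $\C$ and
\[
1\to N\to\Gamma\to Q\to1
\]
is an extension in which $N$ is nilpotent of class at most $c$, and $Q$ contains $\Z^r$ with finite index. We do not assume that $N$ is finitely generated. By the Lie--Kolchin--Malcev theorem, every finitely generated virtually solvable linear group, over any field, has this form. Let $\n_{\Q}$ be the rational Malcev Lie algebra of $N$ and put $\n=\n_{\Q}\otimes k$. The Hirsch length of $\Gamma$ is $h(\Gamma)=r+\dim\n\le\infty$.

Let $\bH$ be the inverse limit of the Zariski closures of $\Gamma$ in the finite-dimensional $k$-representations that are unipotent on $N$. Write $\bH=\bS\ltimes\bU$ with $\bS$ proreductive and $\bU$ prounipotent. We call $\bU$ the \emph{unipotent hull} of $\Gamma$. Let $\fu$ be its Lie algebra and $\fu^{\vee}$ the continuous dual. Following Hain \cite{Hai}, let $\AO$ be the DGA of polynomial forms on $B\Gamma$ with values in the coordinate ring $k[\bS]$. When $k=\C$ and $Q$ is abelian, it is the direct sum, over the characters $\chi$ of $Q$, of the complexes of forms with values in the rank one local system $\C_\chi$. There is a morphism of DGAs
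\[
\psi:\textstyle\bigwedge\fu^{\vee}\to\AO .
\]
On cohomology it is a direct sum of the restriction maps
\[
\res^q_V:\ (H^q(\textstyle\bigwedge\fu^{\vee})\otimes V)^{\bS}=H^q(\bH,V)\to H^q(\Gamma,V)
\]
for the finite-dimensional simple $kQ$-modules $V$, each of which occurs.

Let $\n=\n^{(1)}\supset\n^{(2)}\supset\cdots$ be the lower central series. Put $\g_i=\n^{(i)}/\n^{(i+1)}$ and $\g=\bigoplus\g_i$. We consider the condition
\begin{itemize}
\item[$(T_m)$] for every integer $q\le m$, the diagonal $kQ$-module $\g^{\otimes q}$ is finitely generated.
\end{itemize}
Since $\g_i$ is a quotient of $\g_1^{\otimes i}$, it holds as soon as $H_1(N,k)^{\otimes j}$ is finitely generated for $j\le cm$. This is a tameness condition of the kind studied by Bieri and Groves \cite{BG}.

\begin{theorem}[Theorem \ref{tame}]\label{A}
Let $2\le m\le\infty$ and assume $(T_m)$. Then $\psi$ induces an isomorphism on $H^q$ for $q\le m$ and an injection on $H^{m+1}$. That is, $\bigwedge\fu^{\vee}$ is the $m$-minimal model of $\AO$.
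\end{theorem}

If $h(\Gamma)<\infty$, then $(T_\infty)$ is automatic. This recovers Kasuya's theorem (Corollary \ref{solv}) and extends it to elementary amenable groups of finite Hirsch length (Corollary \ref{amen}), a step which is close to \cite{K2}. The substance of Theorem \ref{A} lies in the case $h(\Gamma)=\infty$. For every finite $m$ it applies to finitely generated linear groups of infinite Hirsch length and arbitrarily large derived length (Example \ref{tri}).

For two large classes we have a result in all degrees, with no tameness hypothesis. Call a subspace of $H^q(\Gamma,V)=H_q(\Gamma,V^{\ast})^{\ast}$ \emph{dense} if it annihilates no non-zero homology class.

\begin{theorem}[Theorem \ref{dense}]\label{B}
Let $\Gamma$ be finitely generated, and assume one of the following.
\begin{itemize}
\item[(a)] $N$ is abelian.
\item[(b)] $\Gamma=Q\ltimes N$. Moreover $\n_{\Q}$ is a graded Lie algebra over a finitely generated commutative $\Q$-algebra $R$, it is generated over $R$ by finitely many elements of degree one, and $Q$ acts by graded $R$-linear automorphisms.
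\end{itemize}
Then for every $q$ and every finite-dimensional $kQ$-module $V$, the map $\res^q_V$ is injective with dense image. It is bijective if and only if $H^q(\Gamma,V)$ has finite dimension. In particular, if $\Gamma$ is of type $FP_m$, then $\bigwedge\fu^{\vee}$ is the $m$-minimal model of $\AO$.
\end{theorem}

Case (a) covers every finitely generated virtually metabelian group. Case (b) covers the finitely generated extensions of a unitriangular group $U_n(R_0)$, for a finitely generated commutative ring $R_0$, by a group of diagonal matrices.

Next we determine when the conclusion of Kasuya's theorem holds in full.

\begin{theorem}[Theorem \ref{class}]\label{Cc}
Let $\Gamma$ be finitely generated and $k=\C$. The following are equivalent.
\begin{itemize}
\item[(A)] $\psi$ is a quasi-isomorphism.
\item[(B)] The minimal model of $\AO$ is generated in degree one.
\item[(C)] $\psi$ is surjective on $H^q$ for $q\le r+1$.
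\item[(D)] $\dim H^q(\Gamma,V)<\infty$ for $q\le r+1$ and all finite-dimensional $\C Q$-modules $V$.
\item[(E)] $h(\Gamma)<\infty$.
\end{itemize}
\end{theorem}

For no $r\ge1$ can $r+1$ be replaced by $r$ (Example \ref{tri}). It follows that a finitely generated virtually solvable linear group is algebraically good over $\C$, in the sense of Katzarkov, Pantev and To\"en \cite{KPT}, exactly when its Hirsch length is finite (Corollary \ref{good}). Finally, the formality criterion of \cite{K1} needs no assumption on the Hirsch length.

\begin{theorem}[Theorem \ref{formal}]
Let $\Gamma$ be finitely generated and $k=\C$. Then $\AO$ is formal if and only if $\bU$ is abelian, and in that case $h(\Gamma)<\infty$.
\end{theorem}

We mention further related work. The group $\bH$ is a relative Malcev completion in the sense of Deligne and Hain; see \cite{Hai,Pr}. The map $\psi$ is a version of the map in \cite{K3}, and the comparison of Hochschild--Serre spectral sequences follows \cite{K2}. Locally finite modules for polycyclic groups were studied by Donkin \cite{Don}. Ivanov and Mikhailov \cite{IM} used tameness and the Artin--Rees lemma to compare $H_2$ of a finitely presented metabelian group with $H_2$ of its completions, and Lemma \ref{tensor} is in the spirit of their treatment of tensor squares. Ivanov \cite{Iv} treats completions of solvable groups of finite Pr\"ufer rank. Tameness is used to bound Betti numbers of nilpotent-by-abelian groups in \cite{MM}. Solvable groups of type $FP_\infty$ are known to have finite Hirsch length \cite{BG,Kr}. The implication (D)$\Rightarrow$(E) uses only finite-dimensional coefficients, and we prove it by a counting argument on the character torus.

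\section{Preliminaries on finite duals and hulls}
\subsection{Finite duals}
Tensor products are over $k$ unless indicated, and \emph{cofinite} means of finite codimension. For a module $M$ over a $k$-algebra, the \emph{finite dual} $M^{\circ}\subset M^{\ast}$ consists of the functionals that vanish on a cofinite submodule. We write $M^{\circ}_{\cA}$ when the algebra $\cA$ needs to be named. Call a module over a commutative $k$-algebra \emph{admissible} if it is Noetherian and its simple subquotients have finite dimension. Admissibility passes to subquotients and finite direct sums. By the Nullstellensatz, finitely generated modules over finitely generated commutative algebras are admissible.

\begin{lemma}\label{exact}
On admissible $\cA$-modules the functor $M\mapsto M^{\circ}$ is exact, and $M^{\circ}$ separates the points of $M$.
\end{lemma}
\begin{proof}
For exactness we must extend $\lambda\in L^{\circ}$ from a submodule $L\subset M$. Replace $\cA$ by the Noetherian ring $\cA/\mathrm{Ann}\,M$. Then $\lambda$ kills $IL$ for a cofinite ideal $I$. By the Artin--Rees lemma, $I^nM\cap L\subset IL$ for some $n$. So $\lambda$ extends to a functional on the finite-dimensional space $M/I^nM$.

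If $0\ne x\in M$, a simple quotient of $\cA x$ gives an element of $(\cA x)^{\circ}$ which is non-zero at $x$. It extends to $M$ by the first part.
\end{proof}

\begin{lemma}\label{tensor}
Let $M_1,\dots,M_q$ be finitely generated modules over a commutative $k$-algebra $R$. Let $\cA\to R^{\otimes q}$ be a homomorphism of commutative algebras such that $M=M_1\otimes\dots\otimes M_q$ is finitely generated over $\cA$. Then $M^{\circ}_{\cA}=M_1^{\circ}\otimes\dots\otimes M_q^{\circ}$.
\end{lemma}
\begin{proof}
The inclusion $\supset$ is clear. An element $\lambda\in M^{\circ}_{\cA}$ kills $\fa M$ for a cofinite ideal $\fa\subset\cA$. Now $M/\fa M$ is a finite-dimensional $R^{\otimes q}$-module. So there is a cofinite ideal $I\subset R$ which kills it through each of the $q$ factors. Hence $\lambda$ factors through $\bigotimes_i M_i/IM_i$.
\end{proof}

\begin{lemma}\label{Qcoh}
Let $Q=\Z^r$, let $M$ be a finitely generated $kQ$-module, and let $V$ be a finite-dimensional one. Then $H^{\ast}(Q,M^{\circ}\otimes V)\to H^{\ast}(Q,M^{\ast}\otimes V)$ is an isomorphism.
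\end{lemma}
\begin{proof}
The module $L=M\otimes V^{\ast}$ is finitely generated, and $L^{\circ}=M^{\circ}\otimes V$ by Lemma \ref{tensor}. Let $F_{\bullet}$ be the Koszul resolution of $k$ over $kQ$, and put $K=F_{\bullet}\otimes_{kQ}L$. The map in question is $H(K^{\circ})\to H(K^{\ast})$. By Lemma \ref{exact} it equals $H(K)^{\circ}\to H(K)^{\ast}$. But $H(K)=H_{\ast}(Q,L)$ is finitely generated with trivial $Q$-action, so it has finite dimension.
\end{proof}

\subsection{Proalgebraic hulls}
The finite-dimensional rational $\bH$-modules are exactly the finite-dimensional $k\Gamma$-modules that are unipotent on $N$. For the Levi decomposition $\bH=\bS\ltimes\bU$ see \cite{HM,Pr}. The closure $\bN$ of $N$ in $\bH$ is a normal subgroup contained in $\bU$. The quotient $\bH/\bN$ is the proalgebraic completion of $Q$. Thus $k[\bH/\bN]=(kQ)^{\circ}$ and $\bU/\bN\cong\mathbb G_a^r$, and the simple $\bS$-modules are the finite-dimensional simple $kQ$-modules.

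\subsection{A direct description of the unipotent hull}
Let $\n^{\circ}$ be the finite dual of the $k\Gamma$-module $\n$. Every $\Gamma$-submodule of $\n$ is an ideal, because $\log N$ spans $\n$ and $\mathrm{ad}\log x=\log\mathrm{Ad}\,x$ for $x\in N$.

\begin{proposition}\label{hull}
The Lie algebra of $\bN$ is $\varprojlim\n/\fk$, where $\fk$ runs over the cofinite $\Gamma$-submodules of $\n$. So its continuous dual is $\n^{\circ}$. If $h(\Gamma)<\infty$, then $\dim\bU=h(\Gamma)$.
\end{proposition}
\begin{proof}
A finite-dimensional $\bH$-module $V$ gives a $\Gamma$-equivariant map $\n\to\mathfrak{gl}(V)$, whose image is the Lie algebra of the closure of $N$. We must show that each $\fk$ is the kernel of such a map. We adapt an argument of Swan \cite{Sw}.

Put $\fl=\n/\fk$. By Birkhoff's embedding theorem, $\fl$ embeds in the quotient $B$ of its enveloping algebra by the $(c+1)$-st power of the augmentation ideal. Let $K_0$ be the kernel of the homomorphism $kN\to B$ given by $x\mapsto\exp\log x$. It is a cofinite $\Gamma$-stable ideal with $J^{c+1}\subset K_0\subset J$, where $J$ is the augmentation ideal of $kN$. It suffices to find a finite-dimensional $\Gamma$-module whose annihilator in $kN$ is $K_0$.

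Choose $t_1,\dots,t_r\in\Gamma$ lifting a basis of $\Z^r\subset Q$, and put $\Delta_i=\langle N,t_1,\dots,t_i\rangle$. We construct finite-dimensional $\Delta_i$-modules $V_i$ whose annihilator in $kN$ is $K_0$, starting from $V_0=kN/K_0$.

The algebra $E=k\Delta_i/K_0k\Delta_i$ is finitely generated. Let $K\subset E$ be the annihilator of $V_i$ and put $L=K+JE$. Conjugation by $t_{i+1}$ is trivial on $E/JE=k[\Z^i]$, so it preserves $L$. Since $(JE)^{c+1}=0$, we have $L^{c+1}\subset K$. A cofinite ideal of a finitely generated algebra is finitely generated as a left ideal, so $L^{c+1}$ is cofinite. Let $\Delta_i$ act on $V_{i+1}=E/L^{c+1}$ by left multiplication and $t_{i+1}$ by conjugation. This is a module for $\Delta_{i+1}=\langle t_{i+1}\rangle\ltimes\Delta_i$. Its annihilator in $kN$ contains $K_0$ and kills $V_i$, so it equals $K_0$.

Finally we induce $V_r$ from the finite index subgroup $\Delta_r$ to $\Gamma$.
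\end{proof}

\section{Hain's DGAs and the comparison map}
\subsection{Constructions}
For a finite-dimensional $\Gamma$-module $V$, put $A^{\ast}(\Gamma,V)=(A^{\ast}_{PL}(E\Gamma)\otimes V)^{\Gamma}$, where $A^{\ast}_{PL}$ denotes Sullivan's polynomial forms over $k$ \cite{Sul}. This complex computes $H^{\ast}(\Gamma,V)$. For a rational $\bH$-module of any dimension, we take the direct limit over its finite-dimensional submodules. In particular $\AO=A^{\ast}(\Gamma,k[\bS])$.

The group $\bH$ acts on $\bU=\bH/\bS$. By the logarithm, $\bU$ is a product of affine lines, so its algebraic de Rham complex $\Omega^{\ast}(\bU)$ resolves $k$. Each $\Omega^p(\bU)\otimes V$ is induced from $\bS$ and is therefore an injective $\bH$-module. Hence $H^{\ast}(\bH,V)$ is computed by
\[
(\Omega^{\ast}(\bU)\otimes V)^{\bH}=(\textstyle\bigwedge\fu^{\vee}\otimes V)^{\bS},
\]
as in \cite{Hoc,K3}.

The polynomial simplices of $\bU$ form a Kan complex. It is contractible, being a product of copies of the simplicial vector space $A^0_{PL}(\Delta^{\bullet})$. So it receives a $\Gamma$-equivariant map from $E\Gamma$. Pulling back forms gives an equivariant DGA map $\Omega^{\ast}(\bU)\to A^{\ast}_{PL}(E\Gamma)$ between resolutions of $k$. After tensoring with $V$ and taking invariants, it induces $\res_V$. For $V=k[\bS]$ we obtain
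\[
\psi:\textstyle\bigwedge\fu^{\vee}=(\bigwedge\fu^{\vee}\otimes k[\bS])^{\bS}\to\AO .
\]
Since $\fu$ is pronilpotent, $\bigwedge\fu^{\vee}$ is a minimal Sullivan algebra. The next fact is standard for relative completions.

\begin{lemma}\label{one}
The map $\res^q_V$ is bijective for $q\le1$ and injective for $q=2$. So $\psi$ is a $1$-minimal model.
\end{lemma}
\begin{proof}
The finite-dimensional $\bH$-modules form a full subcategory of the $k\Gamma$-modules which is closed under extensions. This gives the cases $q\le1$. Embed $V$ in an injective rational module $I$. Then $H^1(A^{\ast}(\Gamma,I))=0$, so $H^2(\bH,V)=H^1(\bH,I/V)=H^1(A^{\ast}(\Gamma,I/V))$ injects into $H^2(\Gamma,V)$.
\end{proof}

\begin{lemma}\label{notonto}
If $\Gamma$ is finitely generated, $\dim V<\infty$ and $\res^q_V$ is surjective, then $\dim H^q(\Gamma,V)<\infty$.
\end{lemma}
\begin{proof}
Suppose $H_q(\Gamma,V^{\ast})$ has infinite dimension. Each class in the image of $\res^q_V$ is represented by a cocycle which is a polynomial in the matrix entries of one representation of $\Gamma$. If $k$ is countable, there are countably many such cocycles, while $H^q(\Gamma,V)$ is uncountable.

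If $k$ is uncountable, write $V=V_0\otimes_{k_0}k$ with $k_0$ a finitely generated field. The values of such a cocycle on $H_q(\Gamma,V_0^{\ast})$ lie in a finitely generated subfield of $k$. On the other hand, some $k_0$-linear map $H_q(\Gamma,V_0^{\ast})\to k$ takes infinitely many algebraically independent values.
\end{proof}

\subsection{Reduction to the nilpotent subgroup}
\begin{lemma}\label{index}
Let $\Gamma_0\supset N$ be a normal subgroup of finite index with $\Gamma_0/N\cong\Z^r$. Then $\Gamma$ and $\Gamma_0$ have the same unipotent hull, and $\AO$ is quasi-isomorphic to $A^{\ast}(\Gamma_0,\mathcal O)$. The map $\res_V$ for $\Gamma$ is the $\Gamma/\Gamma_0$-invariant part of the map $\res_V$ for $\Gamma_0$.
\end{lemma}
\begin{proof}
A $\Gamma_0$-module is a summand of the restriction of its induced module, and induction preserves unipotence on $N$. So the hull of $\Gamma_0$ is the kernel $\bS_0\ltimes\bU$ of $\bH\to\Gamma/\Gamma_0$. This gives the first and last claims. The $\Gamma$-module $k[\bS]$ is coinduced from $k[\bS_0]$. By Shapiro's lemma, the restriction $\AO\to A^{\ast}(\Gamma_0,\mathcal O)$ is a quasi-isomorphism.
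\end{proof}

Injectivity, surjectivity and density pass to the invariants of a finite group by averaging. We may therefore assume $Q=\Z^r$ when proving them.

Apply Nomizu's theorem, in its form over $k$ \cite{Nom,Hoc,K2}, to the finitely generated subgroups of $N$ modulo their finite torsion subgroups. Passing to the direct limit gives a natural isomorphism $H_{\ast}(N,k)\cong H_{\ast}(\n)$. By naturality and Proposition \ref{hull}, the restriction $H^q(\bN,k)\to H^q(N,k)$ becomes the map
\[
\iota^q:H^q(\textstyle\bigwedge\n^{\circ})\to H_q(\n)^{\ast}
\]
induced by the inclusions $\bigwedge^q\n^{\circ}\subset(\bigwedge^q\n)^{\ast}$.

\begin{proposition}\label{hyper}
Let $Q=\Z^r$ and let $V$ be a finite-dimensional $kQ$-module. There is a map $C_{\bN}\to C_N$ of non-negatively graded complexes of $kQ$-modules which induces $\iota^{\ast}\otimes V$ on cohomology and $\res_V$ on the hypercohomology of $Q$. The hypercohomology spectral sequence of $C_N$ is the Hochschild--Serre spectral sequence of $\Gamma$.
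\end{proposition}
\begin{proof}
Let $I^{\bullet}$ be the standard resolution of the $\bH$-module $V$; its terms are direct sums of copies of $k[\bH]$. Choose a map $I^{\bullet}\to J^{\bullet}$ to an injective resolution of $V$ over $k\Gamma$. Put $C_{\bN}=(I^{\bullet})^{\bN}$ and $C_N=(J^{\bullet})^N$.

Since $\bH/\bN$ is affine, $k[\bH]$ is $\bN$-acyclic (apply \cite[I.5--I.6]{Jan} to the algebraic quotients of $\bH$). So on cohomology we get the restriction from $\bN$ to $N$. The terms of $C_N$ are injective over $kQ$. Those of $C_{\bN}$ are direct sums of copies of $(kQ)^{\circ}$. They are $Q$-acyclic by Lemma \ref{Qcoh}, since $H^{\ast}(Q,-)$ commutes with direct sums. Hence on hypercohomology we get the map induced by $(I^{\bullet})^{\bH}\to(J^{\bullet})^{\Gamma}$.
\end{proof}

\section{Minimal models of tame solvable groups with local systems}
Lemma \ref{exact} does not apply to $\n$, since $k\Gamma$ is not commutative. The next two lemmas show that tameness restores exactness where we need it. In both of them $Q=\Z^r$.

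\begin{lemma}\label{lift}
Assume $(T_2)$. Every $\lambda\in\g_i^{\circ}$ is induced by an element of $\n^{\circ}$ that vanishes on $\n^{(i+1)}$.
\end{lemma}
\begin{proof}
Let $L/\n^{(i+1)}$ be a cofinite submodule of $\g_i$ killed by $\lambda$. Choose a $\Gamma$-submodule $\fk\subset\n$ maximal subject to $\fk\cap\n^{(i)}=L$, and put $\fl=\n/\fk$. Then $D=\n^{(i)}/L$ is a finite-dimensional central submodule of $\fl$, and it meets every non-zero submodule non-trivially. It suffices to prove $\dim\fl<\infty$, for then any linear extension of $\lambda$ from $D$ to $\fl$ will do.

Let $Z_j$ be the upper central series of $\fl$, and put $M_j=Z_j/Z_{j-1}$. Each $M_j$ is a $kQ$-module with a finite filtration whose factors are subquotients of $\g$. So $M_j$ and $M_j\otimes\g_1$ are finitely generated. By Lemma \ref{exact}, some cofinite submodule of $M_1$ meets $D$ trivially. That submodule is zero, so $\dim M_1<\infty$.

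Suppose $\dim M_j<\infty$. The bracket induces a $Q$-map $M_{j+1}\otimes\g_1\to M_j$. By Lemma \ref{tensor}, its coordinates lie in $M_{j+1}^{\circ}\otimes\g_1^{\circ}$. So the left kernel of this pairing is cofinite in $M_{j+1}$. By the definition of $Z_j$, that kernel is zero. Thus $\dim M_{j+1}<\infty$, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{extend}
Assume $(T_m)$ with $m\ge2$, and let $q\le m$. For every $\Gamma$-submodule $B\subset\bigwedge^q\n$, the restriction map $\bigwedge^q\n^{\circ}\to B^{\circ}$ is surjective.
\end{lemma}
\begin{proof}
By antisymmetrization it suffices to prove the same for $B\subset\n^{\otimes q}$ and $(\n^{\circ})^{\otimes q}$. Consider the finite filtration
\begin{equation}\label{weight}
W^w=\sum_{i_1+\dots+i_q\ge w}\n^{(i_1)}\otimes\dots\otimes\n^{(i_q)}.
\end{equation}
The quotient $W^w/W^{w+1}$ is the direct sum of the modules $\g_{i_1}\otimes\dots\otimes\g_{i_q}$ with $\sum i_a=w$. It is finitely generated over $kQ$.

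Let $\lambda\in B^{\circ}$ vanish on $B\cap W^{w+1}$. It induces an element of the finite dual of the submodule $(B\cap W^w)/(B\cap W^{w+1})$ of $W^w/W^{w+1}$. By Lemmas \ref{exact} and \ref{tensor}, this element is the restriction of a sum of products $\lambda_1\otimes\dots\otimes\lambda_q$ with $\lambda_a\in\g_{i_a}^{\circ}$ and $\sum i_a=w$.

Lift each $\lambda_a$ by Lemma \ref{lift}. The product of the lifts kills every summand of \eqref{weight} except the one indexed by $(i_1,\dots,i_q)$. Subtracting these products from $\lambda$ therefore leaves an element of $B^{\circ}$ that vanishes on $B\cap W^w$. We conclude by descending induction on $w$.
\end{proof}

\begin{theorem}\label{tame}
Assume $(T_m)$ with $2\le m\le\infty$. For every finite-dimensional $kQ$-module $V$, the map $\res_V^q$ is bijective for $q\le m$ and injective for $q=m+1$.
\end{theorem}
\begin{proof}
We may assume that $m$ is finite and $Q=\Z^r$. Let $Z_q$ and $B_q$ be the cycles and boundaries of the chain complex $(\bigwedge\n,\partial)$.

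Let $q\le m$. By \eqref{weight}, $\bigwedge^q\n$ is a Noetherian $k\Gamma$-module, so $H_q(\n)$ is finitely generated over $kQ$. An element of $H_q(\n)^{\circ}$ is an element of $Z_q^{\circ}$ that kills $B_q$. By Lemma \ref{extend} it extends to an element of $\bigwedge^q\n^{\circ}$, which is a cocycle. Hence the image of $\iota^q$ is $H_q(\n)^{\circ}$.

Let $q\le m+1$, and let $\omega\in\bigwedge^q\n^{\circ}$ be a cocycle that kills $Z_q$. Then $\omega=\eta\circ\partial$ with $\eta\in B_{q-1}^{\circ}$. Extending $\eta$ by Lemma \ref{extend}, we see that $\omega$ is a coboundary in $\bigwedge\n^{\circ}$. Hence $\iota^q$ is injective.

Let $E$ be the cone of the map in Proposition \ref{hyper}. For $q\le m$ we have found
\[
H^q(E)=\bigl(H_q(\n)^{\ast}/H_q(\n)^{\circ}\bigr)\otimes V .
\]
By Lemma \ref{Qcoh}, $H^{\ast}(Q,H^q(E))=0$ for these $q$. So the hypercohomology of $Q$ with coefficients in $E$ vanishes in degrees at most $m$. The long exact sequence of the cone gives the theorem.
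\end{proof}

\begin{corollary}\label{solv}
Let $h(\Gamma)<\infty$. Let $\Gamma\to\mathbf G(k)$ be a Zariski-dense representation, unipotent on $N$, such that the unipotent radical $\bU(\mathbf G)$ has dimension $h(\Gamma)$. Put $\mathbf T=\mathbf G/\bU(\mathbf G)$. Then $\bU\cong\bU(\mathbf G)$, and $\bigwedge\fu^{\ast}$ is the minimal model of $A^{\ast}(\Gamma,k[\mathbf T])$.
\end{corollary}
\begin{proof}
The surjection $\bU\to\bU(\mathbf G)$ is an isomorphism by Proposition \ref{hull}. The image of $\bS$ in $\mathbf G$ maps isomorphically to $\mathbf T$, so $\bS$ acts on $\fu$ through $\mathbf T$. Hence the quasi-isomorphism $\psi$ takes values in the direct summand $A^{\ast}(\Gamma,k[\mathbf T])$.
\end{proof}

For a lattice $\Gamma$ in a simply connected solvable Lie group $G$, let $N$ be its intersection with the nilradical, and let $\mathbf G$ be its closure in the algebraic hull of $G$. Then $\bU(\mathbf G)$ is the unipotent hull of $G$ and $\mathbf T$ is the closure of $\mathrm{Ad}_s(\Gamma)$ \cite[Section 2]{K1}. For $k=\C$, Corollary \ref{solv} and the de Rham theorem give the main theorem of \cite{K1}.

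\section{Cohomology of metabelian and triangular groups}
Without tameness, $H_q(\n)$ need not be finitely generated over $kQ$. We replace $kQ$ by an algebra that comes from endomorphisms of the group.

\begin{theorem}\label{dense}
Let $\Gamma$ be finitely generated and satisfy \textup{(a)} or \textup{(b)} of Theorem \ref{B}. For every $q$ and every finite-dimensional $kQ$-module $V$, the map $\res^q_V$ is injective with dense image. It is bijective if and only if $\dim H^q(\Gamma,V)<\infty$.
\end{theorem}
\begin{proof}
The last sentence follows from the previous one and Lemma \ref{notonto}. We may assume $Q=\Z^r$. Since $\Gamma$ is finitely generated, $\g_1$ is finitely generated over $kQ$.

\emph{Step 1: a monoid of operators.} In case (a), put $R=\Z Q$ and $\n_1=\n$, and let $\Sigma\subset R$ be the multiplicative monoid of elements of augmentation $1$. Each $f\in\Sigma$ acts as the identity on $H^2(Q,N)$, so it fixes the class of the extension. Hence there is an endomorphism of $\Gamma$ which induces $f$ on $N$ and the identity on $Q$.

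In case (b), write the grading as $\n=\bigoplus\n_i$, and let $\Sigma$ be the multiplicative monoid of $R$. Let $f\in\Sigma$ act on the part of degree $i$ by $f^i$. This is a Lie algebra endomorphism commuting with $Q$, so it gives an endomorphism of $Q\ltimes\exp\n_{\Q}$. With coefficients in $V^{\ast}$, this group has the same Hochschild--Serre spectral sequence as $\Gamma$ from the second page on.

In both cases put $\cA=k[\Sigma]$ and $R_k=R\otimes_{\Z}k$. The algebra $\cA$ acts on the chain complex $\bigwedge\n$, and its action on $H_q(\n)$ commutes with $Q$. So it acts on the second page of
\[
E^2_{p,q}=H_p(Q,H_q(\n)\otimes V^{\ast})\ \Longrightarrow\ H_{p+q}(\Gamma,V^{\ast}).
\]
The action of each $f\in\Sigma$ comes from a group endomorphism. Hence all later pages are $\cA$-modules, and all differentials are $\cA$-linear.

\emph{Step 2: $\n^{\circ}$ is the finite dual of $\n$ over $R_k$.} In case (a) this is the definition. In case (b), if $I\subset R_k$ is a cofinite ideal, then $I\n$ is a cofinite $\Gamma$-submodule. Conversely, let $\fk$ be a cofinite $\Gamma$-submodule, and let $\fa\subset kQ$ be the annihilator of $\n/\fk$. Then $\fa\n_1$ is a cofinite $R_k$-submodule of $\n_1\cong\g_1$. So $I\n_1\subset\fa\n_1\subset\fk$ for a cofinite ideal $I\subset R_k$. As $\fk$ is an ideal and $\n_1$ generates $\n$, we get $I\n\subset\fk$.

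\emph{Step 3: $\bigwedge^q\n$ is admissible over $\cA$, with finite dual $\bigwedge^q\n^{\circ}$.} Consider a summand $M=\n_{i_1}\otimes\dots\otimes\n_{i_q}$ of $\n^{\otimes q}$, and put $w=\sum i_a$. It is a finitely generated $R_k^{\otimes q}$-module. The algebra $\cA$ acts through
\[
\cA\to R_k^{\otimes w}\to R_k^{\otimes q},\qquad f\mapsto f^{\otimes w}\mapsto f^{i_1}\otimes\dots\otimes f^{i_q},
\]
where the second map multiplies factors in blocks and is surjective.

A homogeneous polynomial function on $R_k$ which vanishes on $\Sigma$ is zero. Hence the image of the first map is the whole algebra of symmetric tensors. By Noether's theorem on invariants of finite groups, this algebra is finitely generated, and $R_k^{\otimes w}$ is finite over it. So $M$ is admissible over $\cA$. Lemma \ref{tensor} and Step 2 give $(\n^{\otimes q})^{\circ}_{\cA}=(\n^{\circ})^{\otimes q}$, and we take alternating parts.

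\emph{Step 4: comparison.} By Step 3 and Lemma \ref{exact}, $\iota^q$ identifies $H^q(\bigwedge\n^{\circ})$ with $H_q(\n)^{\circ}_{\cA}$. Proposition \ref{hyper} gives a map of spectral sequences ${}'E_s^{p,q}\to(E^s_{p,q})^{\ast}$ which converges to $\res_V$, with
\[
{}'E_2^{p,q}=H^p(Q,H_q(\n)^{\circ}_{\cA}\otimes V).
\]
The Koszul complex computing $E^2_{\ast,q}$ consists of finite sums of copies of the $\cA$-module $H_q(\n)$. Its finite dual computes ${}'E_2^{\ast,q}$. By Lemma \ref{exact}, our map identifies ${}'E_2$ with $(E^2)^{\circ}_{\cA}$. By the same lemma and Step 1, it identifies ${}'E_s$ with $(E^s)^{\circ}_{\cA}$ for all $s\ge2$.

Thus, on the graded pieces of finite filtrations, $\res_V$ is the inclusion $(E^{\infty})^{\circ}_{\cA}\subset(E^{\infty})^{\ast}$. So $\res_V$ is injective. A non-zero homology class has a non-zero leading term in some $E^{\infty}_{p,q}$. By Lemma \ref{exact}, some element of ${}'E_{\infty}^{p,q}$ is non-zero on that term. Any lift of this element to $H^{p+q}(\bH,V)$ is non-zero on the given class. This proves density.
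\end{proof}

\section{Groups of infinite Hirsch length}
In this section $k=\C$ and $\Gamma$ is finitely generated. Until Theorem \ref{class} we assume $Q=\Z^r$.

Put $X=\Hom(Q,\C^{\ast})$. For $\chi\in X$ let $b_n(\chi)=\dim H_n(\Gamma,\C_{\chi})\le\infty$, and put $b_{-1}=0$. Call $z\in X$ a \emph{weight} if $\Hom_Q(\g_1,\C_z)\ne0$. The weights form the support of the finitely generated module $\g_1$, which is a closed subset of $X$ defined over $\Q$. If $h(\Gamma)=\infty$, then $\dim\g_1=\infty$, so this subset has positive dimension.

\subsection{An inequality for twisted Betti numbers}
Put $e=(cr+1)(r+1)^2$. For $a\in\Z_{\ge0}^s$ we write $z^a=\prod z_i^{a_i}$ and $|a|=\sum a_i$. It matters below that $e$ does not depend on $s$.

\begin{lemma}\label{ineq}
Let $z_1,\dots,z_s$ be distinct non-trivial weights, $\chi\in X$ and $0\le n\le r$. Suppose $b_{n-1}(\chi z^a)=0$ whenever $e<|a|\le2e$. Then
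\[
\sum_{|a|=e}b_n(\chi z^a)\le\sum_{|a|<e}b_{n+1}(\chi z^a).
\]
\end{lemma}
\begin{proof}
Since $H^2(Q,\C_{z_i})=0$, a non-zero $Q$-map $\g_1\to\C_{z_i}$ extends to a crossed homomorphism $\phi_i:\Gamma\to\C_{z_i}$. The restrictions $\phi_i|_N$ are linearly independent, because the $z_i$ are distinct. Let
\[
P=\C[w_1,\dots,w_s]/(w_1,\dots,w_s)^{e+1},
\]
with maximal ideal $\fm$. The formula
\[
(\gamma f)(w)=\exp\Bigl(\sum_i\phi_i(\gamma)w_i\Bigr)\,f\bigl(z_1(\gamma)w_1,\dots,z_s(\gamma)w_s\bigr)
\]
makes $P$ a $\Gamma$-module with $\fm^j/\fm^{j+1}=\bigoplus_{|a|=j}\C_{z^a}$ for $j\le e$. Multiplication by $w^a$ is a $\Gamma$-map
\begin{equation}\label{mult}
P\otimes\C_{\chi z^a}\to P\otimes\C_{\chi}.
\end{equation}
We claim that for $|a|=e$ it induces zero on $H_n(\Gamma,-)$. This is a quantitative form of the vanishing theorem for nilpotent groups with non-trivial coefficients (cf.\ \cite{Rob}).

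An element $x\in N$ acts on $P$ as multiplication by $u_x=\exp(\sum\phi_i(x)w_i)$. So $N'=[N,N]$ acts trivially. By linear independence, the elements $u_x-1$ generate $\fm$. An abelian group acts trivially on its own homology. Therefore $\fm$ kills $H_{\ast}(N/N',L\otimes P)$ for every trivial module $L$.

For $j\le r$, the $N$-module $H_j(N',\C)$ is a subquotient of $\n^{\otimes j}$. By \eqref{weight}, it has a filtration with at most $cr+1$ factors, all trivial. So $\fm^{cr+1}$ kills $H_{\ast}(N/N',H_j(N',\C)\otimes P)$. By the spectral sequence of $N'\subset N$, the ideal $\fm^{(cr+1)(r+1)}$ kills $H_q(N,P)$ for $q\le r$.

It follows that a monomial of degree $(cr+1)(r+1)$ lowers the Hochschild--Serre filtration of $H_n(\Gamma,-)$ associated with $N\subset\Gamma$. This filtration has at most $r+1$ steps, and a monomial of degree $e$ is a product of $r+1$ such monomials. The claim follows.

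For $|a|=e$, the map \eqref{mult} factors as
\[
P\otimes\C_{\chi z^a}\to\C_{\chi z^a}\to P\otimes\C_{\chi}.
\]
The kernel of the first arrow has composition factors $\C_{\chi z^b}$ with $e<|b|\le2e$. By hypothesis its $H_{n-1}$ vanishes, so the first arrow is surjective on $H_n$. Hence the second arrow is zero on $H_n$. Summing over $a$, we find that $H_n(\Gamma,\fm^e\otimes\C_{\chi})\to H_n(\Gamma,P\otimes\C_{\chi})$ is zero. So the connecting map
\[
H_{n+1}(\Gamma,(P/\fm^e)\otimes\C_{\chi})\to H_n(\Gamma,\fm^e\otimes\C_{\chi})
\]
is surjective. Comparing dimensions gives the inequality.
\end{proof}

\subsection{The range of the minimal model theorem}
\begin{proposition}\label{infinite}
If $h(\Gamma)=\infty$, then $b_q(\chi)=\infty$ for some $\chi\in X$ and some $q\le r+1$.
\end{proposition}
\begin{proof}
In this proof, subvarieties of $X$ are closed, irreducible and defined over $\overline{\Q}$. Generic points are complex points which are generic over $\overline{\Q}$. If $\chi$ is a generic point of $Y$, then $H_n(\Gamma,\C_{\chi})$ is obtained by extension of scalars from $H_n(\Gamma,\overline{\Q}(Y))$. So $b_n(\chi)$ depends only on $Y$, and we denote it by $b_n(Y)$.

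Choose a subvariety $Z$ of positive dimension which consists of weights, and a point $z_0\in Z(\overline{\Q})$. The closed subgroup $X'$ generated by $z_0^{-1}Z$ is connected, so it is a torus.

\emph{Step 1: there is an $X'$-stable subvariety $Y$ with $b_n(Y)\ne0$ for some $n\le r$.} Consider the pairs $(Y,n)$ with $b_n(Y)\ne0$ and $n\le\dim Y$. One such pair is $(\{1\},0)$. Choose a pair with $\dim Y$ maximal, and let $(\chi,z)$ be a generic point of $Y\times Z$. Apply Lemma \ref{ineq} with $s=1$ to the character $\chi z^{-e}$. It shows that for some $1\le i\le e$,
\[
b_{n-1}(\chi z^i)\ne0\quad\text{or}\quad b_{n+1}(\chi z^{-i})\ne0.
\]
So there are $j\ne0$ and $n'\le n+1$ with $b_{n'}(Y')\ne0$, where $Y'$ is the closure of $\{yx^j: y\in Y,\ x\in Z\}$.

By maximality, $\dim Y'\le\dim Y$. Since $Y'$ is irreducible and contains each $Yx^j$, we get $Yx^j=Y'=Yz_0^j$ for all $x\in Z$. The stabilizer of $Y$ is closed and contains every $(z_0^{-1}x)^j$. It therefore contains $(X')^j=X'$.

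\emph{Step 2.} For this $Y$, let $n\le r$ be the least integer such that $b_n(Yz_0^j)\ne0$ for some $j\in\Z$. After translating $Y$ by a power of $z_0$, we may assume $b_n(Yz_0^e)\ne0$.

Let $(\chi,z_1,\dots,z_s)$ be a generic point of $Y\times Z^s$. The $z_i$ are distinct and non-trivial. As $Y$ is $X'$-stable, $\chi z^a$ is a generic point of $Yz_0^{|a|}$. By the choice of $n$, Lemma \ref{ineq} applies and gives
\[
\binom{s+e-1}{e}\le\sum_{j=0}^{e-1}\binom{s+j-1}{j}\,b_{n+1}(Yz_0^j)
\]
for every $s\ge1$. The left side is a polynomial of degree $e$ in $s$. If all the numbers $b_{n+1}(Yz_0^j)$ were finite, the right side would be a polynomial of smaller degree. So one of them is infinite.
\end{proof}

\begin{theorem}\label{class}
Let $\Gamma$ be finitely generated, with $Q$ virtually $\Z^r$. Then conditions \textup{(A)--(E)} of Theorem \ref{Cc} are equivalent.
\end{theorem}
\begin{proof}
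By Lemma \ref{one} and the uniqueness of $1$-minimal models, (A) and (B) are equivalent. Clearly (A) implies (C). By Lemma \ref{notonto}, (C) implies (D) for simple $V$, and hence for all $V$.

Assume (D), and let $\Gamma_0$ be as in Lemma \ref{index}. By Shapiro's lemma, $H_q(\Gamma_0,\C_{\chi})$ has finite dimension for all $q\le r+1$ and all characters $\chi$ of $\Gamma_0/N$. Proposition \ref{infinite} gives (E).

Finally, (E) implies $(T_{\infty})$, which gives (A) by Theorem \ref{tame}.
\end{proof}

\section{Extensions}
\begin{corollary}\label{amen}
Let $\Delta$ be an elementary amenable group of finite Hirsch length $h$, not necessarily finitely generated. Then $\Delta$ has a Zariski-dense representation in a proreductive $k$-group $\bS$ such that $A^{\ast}(\Delta,k[\bS])$ has minimal model $\bigwedge\fu^{\ast}$, with $\fu$ nilpotent of dimension $h$. Moreover $(\bigwedge\fu^{\ast})^{\bS}$ is a model of $A^{\ast}_{PL}(B\Delta)$.
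\end{corollary}
\begin{proof}
By theorems of Hillman--Linnell and Malcev (\cite{HL}, \cite[Section 5.2]{LR}), $\Delta$ has a locally finite normal subgroup whose quotient $\Gamma$ is an extension of a nilpotent group by a finitely generated virtually abelian group. Locally finite groups are acyclic over $k$, so $A^{\ast}(\Gamma,V)\to A^{\ast}(\Delta,V)$ is a quasi-isomorphism for every $V$. Apply Theorem \ref{tame} and Proposition \ref{hull} to $\Gamma$.
\end{proof}

Let $\Gamma^{\mathrm{alg}}$ be the full proalgebraic completion of $\Gamma$ over $\C$. The group $\Gamma$ is \emph{algebraically good} \cite{KPT} if $H^{\ast}(\Gamma^{\mathrm{alg}},V)\to H^{\ast}(\Gamma,V)$ is bijective for every finite-dimensional $\C\Gamma$-module $V$.

\begin{corollary}\label{good}
A finitely generated virtually nilpotent-by-abelian group, in particular a finitely generated virtually solvable linear group, is algebraically good if and only if its Hirsch length is finite.
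\end{corollary}
\begin{proof}
In a nilpotent algebraic group, a Levi subgroup acts both semisimply and unipotently on the Lie algebra of the unipotent radical. So it is a direct factor, and it is unique. Hence the closure of $N$ in $\Gamma^{\mathrm{alg}}$ has a unique Levi subgroup $\mathbf L$, and $\bH=\Gamma^{\mathrm{alg}}/\mathbf L$. It follows that $H^{\ast}(\Gamma^{\mathrm{alg}},V)=H^{\ast}(\bH,V^{\mathbf L})$.

It suffices to test goodness on simple $V$. If $N$ acts non-trivially on $V$, then $V^N=0$ and $V^{\mathbf L}=0$. A finite-dimensional module without invariants over a nilpotent group has zero cohomology \cite{Rob}, so both sides vanish. If $N$ acts trivially, the comparison map is $\res_V$. Thus goodness is condition (A) of Theorem \ref{Cc}.
\end{proof}

The proof also shows that $\bU$ is the prounipotent radical of $\Gamma^{\mathrm{alg}}$, so it does not depend on the choice of $N$.

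\section{Formality}
Hasegawa \cite{Has} proved that the cochain algebra of a finite-dimensional nilpotent Lie algebra is formal exactly when the Lie algebra is abelian. To exclude infinite Hirsch length we use an isotropic plane in $H^1$, as in the theory of $1$-formal groups (cf.\ \cite{DPS}).

\begin{theorem}\label{formal}
Let $\Gamma$ be finitely generated and $k=\C$. Then $\AO$ is formal if and only if $\bU$ is abelian, and in that case $h(\Gamma)<\infty$.
\end{theorem}
\begin{proof}
If $h(\Gamma)<\infty$, combine Theorem \ref{tame} with Hasegawa's theorem. Suppose $h(\Gamma)=\infty$. We show that both conditions fail. By Lemma \ref{index} we may assume $Q=\Z^r$.

Let $Z$ be a component of positive dimension of the support of $\g_1$. There is a non-zero $Q$-map $\g_1\to\C[Z]$. Choose a smooth point $z\ne1$ of $Z$ at which its image does not vanish, and a non-zero tangent vector at $z$. We get a $Q$-map $\g_1\to W=\C[\varepsilon]/(\varepsilon^2)$ which is non-zero modulo $\varepsilon$. Here $Q$ acts on $W$ by $z\cdot(1+\alpha\varepsilon)$, with $0\ne\alpha\in\Hom(Q,\C)$.

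Since $H^2(Q,W)=0$, this map extends to a class in $H^1(\Gamma,W)$, whose reduction $\phi\in H^1(\Gamma,\C_z)$ is non-zero. The connecting map of $0\to\C_z\to W\to\C_z\to0$ is the cup product with $\alpha$. So $\alpha$ and $\phi$ are linearly independent classes in $H^1(\AO)$ with $\alpha\cup\phi=0$. By Lemma \ref{one}, $\fu$ is not abelian.

Suppose $\AO$ is formal. Then $\bigwedge\fu^{\vee}$ is the $1$-minimal model of its cohomology algebra. The subalgebra $\C\oplus\C\alpha\oplus\C\phi$ is the cohomology of a wedge of two circles. Its inclusion induces a map of $1$-minimal models which is injective on $H^1$. Dually, $\fu$ maps onto every free nilpotent Lie algebra on two generators. This is impossible, because $\fu$ is solvable.
\end{proof}

\section{Examples and remarks}
\begin{example}\label{tri}
Let $d\ge1$ and $n\ge2$. Let $R_0$ be the ring obtained from $\Z[x]$ by inverting $x,x+1,\dots,x+d-1$, and let $D\cong\Z^d$ be the group generated by these units. Let $\Gamma_{n,d}$ be the group of upper triangular $n\times n$ matrices over $R_0$ whose diagonal entries lie in $D$, the last one being $1$. Here $N=U_n(R_0)$ and $Q=D^{n-1}$. This is a finitely generated linear group of infinite Hirsch length; $\Gamma_{2,1}$ is $\Z\wr\Z$ and $\Gamma_{2,2}$ is Baumslag's group \cite{Bau}. It satisfies (b), with the grading by superdiagonals.

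We claim that it satisfies $(T_d)$. The module $\g^{\otimes q}$ is a direct sum of copies of the ring $B=k[x_1,\dots,x_q][(x_a+i)^{-1}]$. On each copy, the matrix $\mathrm{diag}((x+i)^{n-1},\dots,x+i,1)$ acts as multiplication by
\[
\tau_i=\prod_a(x_a+i)^{l_a},
\]
with exponents $l_a>0$ independent of $i$. It suffices to show that $B$ is integral over $k[\tau_0^{\pm1},\dots,\tau_{d-1}^{\pm1}]$ when $q\le d$.

Let $v$ be a valuation of the fraction field of $B$, trivial on $k$, with all $v(\tau_i)=0$. Suppose $v(x_a)<0$. Then for each $i$ there is an index $b(i)\ne a$ with $v(x_{b(i)}+i)>0$. These $d$ indices are distinct, which contradicts $q\le d$. So all $v(x_a+i)$ are non-negative, and hence zero. Thus $v\ge0$ on $B$, and the claim follows.

Consequently $\bigwedge\fu^{\vee}$ is the $d$-minimal model for $\Gamma_{n,d}$, and its cohomology is dense in every degree. For $n=2$ we have $r=d$. By Theorem \ref{Cc}, over $\C$ the map $\psi$ then fails to be surjective in degree $d+1$. So the ranges in Theorems \ref{A} and \ref{Cc} are both sharp.
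\end{example}

\begin{example}
Theorem \ref{B} does not hold for every nilpotent $N$. We use one of the central extensions of $\Z\wr\Z$ constructed by Hall \cite{Hal}. Let $N$ be generated by $a_i$ $(i\in\Z)$ and a central element $y$, with $[a_i,a_{i+1}]=y$ and $[a_i,a_j]=1$ for $|i-j|\ge2$. Let $\Gamma=\langle t\rangle\ltimes N$, where $t$ shifts the indices.

The commutator form on $\n/k\log y$ is non-degenerate, so every cofinite ideal of $\n$ contains $\log y$. Thus $y$ maps trivially to $\bH$. The image of $\res^2_k$ therefore annihilates the class $t\wedge y\in H_2(\Gamma,k)$.

This class is not zero. Indeed, in the Gysin sequence
\[
H_3(\Z\wr\Z,k)\to H_1(\Z\wr\Z,k)\xrightarrow{\ \wedge y\ }H_2(\Gamma,k)
\]
the first group is spanned by classes coming from the base group $\bigoplus_{\Z}\Z$. So its image lies in the span of $a_0$ and does not contain $t$.
\end{example}

\begin{remark}
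We leave open whether Theorem \ref{B} holds for every finitely generated solvable linear group. We also leave open whether the equivalences of Theorem \ref{Cc} hold over $\overline{\Q}$, since the proof of Proposition \ref{infinite} uses transcendental characters.
\end{remark}

\begin{thebibliography}{KPT}
\bibitem[Bau]{Bau} G. Baumslag, A finitely presented metabelian group with a free abelian derived group of infinite rank, Proc. Amer. Math. Soc. 35 (1972).
\bibitem[BG]{BG} R. Bieri and J. R. J. Groves, Metabelian groups of type $(FP)_\infty$ are virtually of type $(FP)$, Proc. London Math. Soc. (3) 45 (1982).
\bibitem[DPS]{DPS} A. Dimca, S. Papadima and A. I. Suciu, Topology and geometry of cohomology jump loci, Duke Math. J. 148 (2009).
\bibitem[Don]{Don} S. Donkin, Locally finite representations of polycyclic-by-finite groups, Proc. London Math. Soc. (3) 44 (1982).
\bibitem[GLP]{GLP} M. Golich, A. L\'opez Neumann and M. Pengitore, Rational cohomology and Zariski dense subgroups of solvable linear algebraic groups, arXiv:2409.09987.
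\bibitem[Hai]{Hai} R. Hain, The Hodge de Rham theory of relative Malcev completion, Ann. Sci. \'Ecole Norm. Sup. (4) 31 (1998).
\bibitem[Hal]{Hal} P. Hall, Finiteness conditions for soluble groups, Proc. London Math. Soc. (3) 4 (1954).
\bibitem[Has]{Has} K. Hasegawa, Minimal models of nilmanifolds, Proc. Amer. Math. Soc. 106 (1989).
\bibitem[HL]{HL} J. A. Hillman and P. A. Linnell, Elementary amenable groups of finite Hirsch length are locally-finite by virtually-solvable, J. Austral. Math. Soc. Ser. A 52 (1992).
\bibitem[Hoc]{Hoc} G. Hochschild, Cohomology of algebraic linear groups, Illinois J. Math. 5 (1961).
\bibitem[HM]{HM} G. Hochschild and G. D. Mostow, Pro-affine algebraic groups, Amer. J. Math. 91 (1969).
\bibitem[Iv]{Iv} S. O. Ivanov, On Bousfield's problem for solvable groups of finite Pr\"ufer rank, arXiv:1704.02212.
\bibitem[IM]{IM} S. O. Ivanov and R. Mikhailov, On Bousfield problem for the class of metabelian groups, arXiv:1407.2959.
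\bibitem[Jan]{Jan} J. C. Jantzen, Representations of algebraic groups, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[K1]{K1} H. Kasuya, Minimal models, formality and hard Lefschetz properties of solvmanifolds with local systems, J. Differential Geom. 93 (2013).
\bibitem[K2]{K2} H. Kasuya, Central theorems for cohomologies of certain solvable groups, arXiv:1311.1310.
\bibitem[K3]{K3} H. Kasuya, Extended simplicial rational Nomizu's theorem, arXiv:1410.3176.
\bibitem[KPT]{KPT} L. Katzarkov, T. Pantev and B. To\"en, Algebraic and topological aspects of the schematization functor, arXiv:math/0503418.
\bibitem[Kr]{Kr} P. H. Kropholler, Soluble groups of type $(FP)_\infty$ have finite torsion-free rank, Bull. London Math. Soc. 25 (1993).
\bibitem[LR]{LR} J. C. Lennox and D. J. S. Robinson, The theory of infinite soluble groups, Oxford Univ. Press, 2004.
\bibitem[MM]{MM} B. Mirzaii and F. Y. Mokari, Virtual rational Betti numbers of nilpotent-by-abelian groups, arXiv:2007.11190.
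\bibitem[Nom]{Nom} K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, Ann. of Math. (2) 59 (1954).
\bibitem[Pr]{Pr} J. P. Pridham, Pro-algebraic homotopy types, arXiv:math/0606107.
\bibitem[Rob]{Rob} D. J. S. Robinson, The vanishing of certain homology and cohomology groups, J. Pure Appl. Algebra 7 (1976).
\bibitem[Sul]{Sul} D. Sullivan, Infinitesimal computations in topology, Publ. Math. IH\'ES 47 (1977).
\bibitem[Sw]{Sw} R. G. Swan, Representations of polycyclic groups, Proc. Amer. Math. Soc. 18 (1967).
\end{thebibliography}
\end{document}
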